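\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
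\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hA}{\widehat A}

\title{Artin--Schreier covers of abelian varieties with arbitrary
Green--Lazarsfeld sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed
field of characteristic $p>0$, and let $1\le i<n\le g$.  Given any closed
subset $Z\subseteq\Pic^0(A)$ containing the origin, we construct a smooth
projective $n$-fold $X$ with finite separable Albanese morphism $X\to A$
such that
\[
        \{P\in\Pic^0(X): H^i(X,P)\ne0\}=Z.
\]
More precisely, away from the origin $h^i(X,P)$ can be any upper
semicontinuous function of $P$.  If $g\ge2n+1$, then $X$ can be taken to be
a subvariety of $A$.  Thus the structure theorem of Green--Lazarsfeld and
Simpson fails in every positive characteristic, even when the Albanese
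variety is ordinary.  It also follows that generic vanishing fails for
smooth surfaces embedded in abelian varieties, for every $p$ including
$p=2$.  The varieties are obtained from Artin--Schreier equations with
values in a vector bundle.
\end{abstract}

\section{Introduction}

Except in Theorem~\ref{thm:GLS}, we work over an algebraically closed field
$k$ of characteristic $p>0$.  Let $X$ be a smooth connected projective
variety of dimension $n$, and let $\Pic^0(X)$ be its Picard variety, taken
with the reduced structure.  The \emph{Green--Lazarsfeld sets} of $X$ are
\[
        V^i_m(X)=\{P\in\Pic^0(X): h^i(X,P)\ge m\},
        \qquad V^i(X)=V^i_1(X).
\]
They are closed by the semicontinuity theorem.  Over the complex numbers
they satisfy two strong restrictions.

\begin{theorem}[Green--Lazarsfeld \cite{GL87,GL91}, Simpson \cite{Simpson}]
\label{thm:GLS}
Let $X$ be a smooth complex projective variety of dimension $n$.
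\begin{enumerate}[label=\textup{(\alph*)}]
\item Every irreducible component of $V^i_m(X)$ is a translate of an
abelian subvariety by a torsion point.
\item If the Albanese morphism of $X$ is generically finite onto its image,
then $V^i(X)$ has codimension at least $n-i$ in $\Pic^0(X)$.
\end{enumerate}
\end{theorem}

Part (a) was conjectured by Beauville and Catanese, and part (b) is the
generic vanishing theorem.  We study the following question.

\begin{problem}\label{prob:main}
Which closed subsets of an abelian variety are Green--Lazarsfeld sets in
characteristic $p$?  In particular, does \textup{(a)} remain true, and does
\textup{(b)} remain true for smooth subvarieties of abelian varieties?
\end{problem}

Several positive results are known.  Pink and Roessler \cite{PR} proved an
analogue of (a) for varieties of dimension at most $p$ which lift to
$W_2(k)$ and whose Picard variety has no supersingular factor.  Wang
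\cite{Wang} proved a generic vanishing theorem for surfaces which lift to
$W_2(k)$.  Without a lifting hypothesis, Hacon and Patakfalvi
\cite{HP16,HP22} obtained versions of both statements in which classes that
are nilpotent under Frobenius are discarded; see also \cite{Baudin}.

The closest earlier work consists of two counterexamples to (b).  Hacon and
Kov\'acs \cite{HK} gave the first, using the failure of
Grauert--Riemenschneider vanishing.  Their method needs dimension at least
$3$ and a morphism to an abelian variety that is not finite.  Filipazzi
\cite{Filipazzi} then gave counterexamples of dimension $2$ for $p\ge3$,
starting from the failure of Kodaira vanishing.  We know of no earlier
counterexample to (a).  We also know of no earlier surface violating (b)
that is embedded in an abelian variety or defined in characteristic $2$.

We answer Problem~\ref{prob:main} with finite covers of an abelian variety
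$A$ which are given locally by equations
\[
        x_u^p=\sum_{v=1}^r b_{uv}x_v+c_u,\qquad 1\le u\le r,
\]
where $x_1,\dots,x_r$ is a frame of a vector bundle $\cW$ on $A$.  For
$r=1$ such covers are familiar from the study of Kodaira vanishing
\cite{Raynaud,Ekedahl}.  We take $\cW$ of large rank and choose it so that
its twists by $\hA=\Pic^0(A)$ have prescribed cohomology, while its higher
truncated symmetric powers contribute nothing in low degrees.  As in
Serre's example \cite{Serre}, the cover then acquires coherent cohomology
which is invisible to $\ell$-adic cohomology.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety of dimension $g$, let $1\le i<n\le g$, and
let $\mu:\hA(k)\to\mathbb Z_{\ge0}$ be upper semicontinuous for the Zariski
topology.  There are a smooth connected projective variety $X$ of dimension
$n$ with ample canonical bundle and a morphism $f:X\to A$ such that:
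\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is finite and generically unramified, and it is a closed
immersion if $g\ge2n+1$;
\item $f^*:\hA\to\Pic^0(X)$ is an isomorphism, so that $f$ is an Albanese
morphism;
\item for every $P\in\hA(k)$,
\[
        h^s(X,f^*P)=h^s(A,P)\quad(s<i),\qquad
        h^i(X,f^*P)=h^i(A,P)+\mu(P);
\]
\item for every prime $\ell\ne p$ and every lisse $\Ql$-sheaf $\cF$ on $A$,
the map $H^s(A,\cF)\to H^s(X,f^*\cF)$ is an isomorphism for $s<n$.
\end{enumerate}
\end{theorem}

Recall that $h^s(A,P)=0$ for all $s$ if $P\ne\cO_A$, while
$h^s(A,\cO_A)=\binom gs$.  Hence, for each $0<i<n$, semicontinuity is the
only restriction on the function $P\mapsto h^i(X,P)$ away from the origin.
Both particular questions in Problem~\ref{prob:main} have negative answers
for every $p$; see Corollaries~\ref{cor:sets} and~\ref{cor:failures}.  The
theorem prescribes one cohomological degree at a time.  For surfaces there
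is only one degree to prescribe.  When $n>i+1$ we make no claim about the
degrees strictly between $i$ and $n$.

Section~\ref{sec:prelim} contains three lemmas on vector bundles.  The
bundle $\cW$ and the cover are constructed in
Section~\ref{sec:construction}, and the cohomology of the cover is computed
in Section~\ref{sec:cohomology}.  In Section~\ref{sec:sections} we pass to
complete intersections and prove Theorem~\ref{thm:main}.  The consequences
for Problem~\ref{prob:main} are drawn in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

Fix an abelian variety $A$ of dimension $g\ge2$ and a very ample line
bundle $L$ on $A$.  The letter $P$ always denotes an element of $\hA(k)$,
and $F$ is the absolute Frobenius morphism of $A$.  The inverse of an ample
line bundle on a $g$-dimensional abelian variety has cohomology only in
degree $g$ \cite[\S16]{MumfordAV}.  In particular,
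\begin{equation}\label{eq:vanishing}
        H^s(A,L^{-e}\otimes P)=0\qquad(s<g,\ e\ge1).
\end{equation}

Let $\Phi:D^b(A)\to D^b(\hA)$ and $\Psi:D^b(\hA)\to D^b(A)$ be the integral
transforms defined by the Poincar\'e bundle.  By
\cite[Theorem~2.2]{Mukai}, $\Phi$ is an equivalence with inverse
$(-1_A)^*\Psi[g]$.  By base change, the derived fibre of $\Phi(\cG)$ at $P$
is $R\Gamma(A,\cG\otimes P)$, functorially in $\cG$.

If $U$ is a smooth affine $k$-scheme of pure dimension $d$ and $\cF$ is a
lisse $\Ql$-sheaf on $U$, then Artin vanishing and Poincar\'e duality give
\begin{equation}\label{eq:Artin}
        H^s_c(U,\cF)=0\qquad(s<d);
\end{equation}
see \cite[VI.7 and VI.11]{Milne}.

\begin{lemma}\label{lem:FM}
For every upper semicontinuous function $\mu:\hA(k)\to\mathbb Z_{\ge0}$
there is a vector bundle $\cE$ on $A$ with $h^0(A,\cE\otimes P)=\mu(P)$ for
all $P$.
\end{lemma}

\begin{proof}
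The closed sets $Z_m=\{\mu\ge m\}$ decrease and have empty intersection, so
$Z_m=\emptyset$ for large $m$.  The coherent sheaf
$\cQ=\bigoplus_{m\ge1}\cO_{Z_m}$ has fibre of dimension $\mu(P)$ at $P$.
Write $\cQ$ as the cokernel of a map between finite direct sums of line
bundles, and twist by a line bundle so that all the summands become ample.
Dualizing gives a map $\varphi:\cG_0\to\cG_1$ between direct sums of
inverses of ample line bundles on $\hA$ such that
\[
        \dim\ker\varphi(P)=\mu(P)\qquad\text{for all }P.
\]
The twists of $\cG_j$ by elements of $\Pic^0(\hA)$ have cohomology only in
degree $g$.  Hence $\cE_j=\Phi^{-1}(\cG_j)$ is a vector bundle on $A$,
placed in degree $0$.  Let $\gamma:\cE_0\to\cE_1$ correspond to $\varphi$.
The map
\[
        H^0(A,\cE_0\otimes P)\longrightarrow H^0(A,\cE_1\otimes P)
\]
induced by $\gamma$ is identified with $\varphi(P)$.

Choose a surjection $\gamma':(L^{-e})^{\oplus N}\to\cE_1$ with $e\ge1$, and
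let $\cE$ be the kernel of
$(\gamma,\gamma'):\cE_0\oplus(L^{-e})^{\oplus N}\to\cE_1$.  It is locally
free, and \eqref{eq:vanishing} gives
$H^0(A,\cE\otimes P)\cong\ker\varphi(P)$.
\end{proof}

\begin{lemma}\label{lem:syzygy}
Let $\cG$ be a vector bundle on $A$.  For every sufficiently large $m$
there is an exact sequence of vector bundles
\[
        0\longrightarrow\cW\longrightarrow(L^{-m})^{\oplus N}
        \longrightarrow\cG\longrightarrow0
\]
in which $\cW\ne0$ and $\cW\otimes L^{2m}$ is globally generated.
\end{lemma}

\begin{proof}
We use Castelnuovo--Mumford regularity \cite[Lecture~14]{MumfordCurves}.
Let $\iota:A\to\mathbf P$ be the projective embedding given by $L$.  For
large $m\ge1$ the sheaf $\iota_*(\cG\otimes L^m)$ is $0$-regular, and
therefore globally generated.  Put $U=H^0(A,\cG\otimes L^m)$ and let $\cK$
be the kernel of
$U\otimes\cO_{\mathbf P}\to\iota_*(\cG\otimes L^m)$.

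This map is bijective on global sections, so $H^1(\mathbf P,\cK)=0$.  For
$s\ge2$ the group $H^s(\mathbf P,\cK(1-s))$ lies, in the long exact
sequence, between
\[
        H^{s-1}(A,\cG\otimes L^{m+1-s})=0
        \quad\text{and}\quad
        U\otimes H^s(\mathbf P,\cO(1-s))=0.
\]
Thus $\cK$ is $1$-regular and $\cK(1)$ is globally generated.

Let $\cW$ be the kernel of $U\otimes L^{-m}\to\cG$.  The restriction
$\cK|_A$ surjects onto $\cW\otimes L^m$.  Hence $\cW\otimes L^{m+1}$ is
globally generated, and so is $\cW\otimes L^{2m}$.  If $\cW=0$, add to the
middle term one copy of $L^{-m}$ mapping to zero.
\end{proof}

For a vector bundle $\cN$, let $T(\cN)=\bigoplus_dT^d\cN$ be the quotient
of $\Sym\cN$ by the ideal generated by the $p$-th powers of local sections
of $\cN$.  In a local frame, $T^d\cN$ has a basis consisting of the
monomials of degree $d$ in which every exponent is less than $p$.  We have
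$T^0\cN=\cO_A$ and $T^1\cN=\cN$.  If $\cN$ is a direct sum of copies of
$L^{-m}$, then $T^d\cN$ is a direct sum of copies of $L^{-dm}$.

\begin{lemma}\label{lem:truncated}
Let $0\to\cW\to\cN\to\cG\to0$ be an exact sequence of vector bundles and
let $d\ge1$.  Then $T^d\cW$ is a subbundle of $T^d\cN$, and the quotient
$\cC=T^d\cN/T^d\cW$ satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cC$ has a filtration with quotients $T^{d-e}\cW\otimes T^e\cG$,
$1\le e\le d$;
\item $\cC$ embeds in $T^{d-1}\cN\otimes\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, extend a frame $(x_u)$ of $\cW$ to a frame $(x_u,y_v)$ of $\cN$.
Filter $T(\cN)$ by the powers of the ideal generated by $\cW$.  The
monomial basis shows that the natural map from $T(\cW)\otimes T(\cG)$ to
the associated graded algebra is an isomorphism.  This gives the first
assertion and (i).

The map $\cN\to\cG$ extends to an $\cO_A$-linear derivation
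$\Sym\cN\to\Sym\cN\otimes\cG$.  It kills $p$-th powers, so it induces
\[
        T^d\cN\longrightarrow T^{d-1}\cN\otimes\cG,\qquad
        h\longmapsto\sum_v\frac{\partial h}{\partial y_v}\otimes\bar y_v.
\]
Since all exponents are less than $p$, the kernel consists exactly of the
polynomials in the $x_u$ alone.  This proves (ii).
\end{proof}

\section{The construction}\label{sec:construction}

Fix $i$ with $1\le i<g$ and a function $\mu$ as in Theorem~\ref{thm:main}.

\subsection{The vector bundle}

Let $\cW_0=\cE$ be the bundle of Lemma~\ref{lem:FM}.  Some twist of
$\cE^\vee$ is globally generated, so $\cE$ embeds in a direct sum of copies
of $L^{m_0}$ for some $m_0\ge0$.  Applying Lemma~\ref{lem:syzygy} $i$ times
gives exact sequences
\begin{equation}\label{eq:chain}
        0\longrightarrow\cW_j\longrightarrow
        \cN_j=(L^{-m_j})^{\oplus N_j}\longrightarrow\cW_{j-1}
        \longrightarrow0\qquad(1\le j\le i),
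\end{equation}
with every $m_j>m_0$.  Each of $\cW_0,\dots,\cW_i$ embeds in a direct sum
of powers of $L$ with exponent at most $m_0$.  Therefore
\begin{equation}\label{eq:nosections}
        H^0(A,\cW_j\otimes L^{-e}\otimes P)=0
        \qquad(0\le j\le i,\ e>m_0).
\end{equation}
Put $\cW=\cW_i$.

\begin{proposition}\label{prop:W}
For every $P$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^s(A,\cW\otimes P)=0$ for $s<i$, and $h^i(A,\cW\otimes P)=\mu(P)$.
\item $H^s(A,T^d\cW\otimes P)=0$ for $s\le i$ and $d\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:vanishing} and \eqref{eq:chain},
\[
        H^s(A,\cW_j\otimes P)\cong H^{s-1}(A,\cW_{j-1}\otimes P)
        \qquad(s<g).
\]
Since $i<g$, this proves (i).

For (ii) we prove a stronger statement.  Let $1\le t\le i$.  A
\emph{$t$-product} is a finite tensor product of factors of two kinds:
\[
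\begin{array}{ll}
 T^d\cW_j\quad(d\ge1,\ t\le j\le i), & \text{of weight }d;\\[1mm]
 L^{-m_j}\quad(1\le j\le i), & \text{of weight }1.
\end{array}
\]
Its weight is the sum of the weights of its factors.  We claim that every
$t$-product $\cG$ of weight at least $2$ satisfies
\begin{equation}\label{eq:claim}
        H^s(A,\cG\otimes P)=0\qquad(s\le t).
\end{equation}
Part (ii) is a special case with $t=i$.

We argue by induction on $t$ and, for fixed $t$, on the number of factors
of the first kind.  If there are none, \eqref{eq:claim} follows from
\eqref{eq:vanishing}.  Otherwise write $\cG=T^d\cW_j\otimes\cG'$, put
$\cC=T^d\cN_j/T^d\cW_j$, and consider
\[
        0\longrightarrow\cG\longrightarrow T^d\cN_j\otimes\cG'
        \longrightarrow\cC\otimes\cG'\longrightarrow0.
\]
The middle term is a direct sum of $t$-products of the same weight as
$\cG$, with fewer factors of the first kind.  It therefore satisfies
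\eqref{eq:claim}, and it remains to show that
\[
        H^s(A,\cC\otimes\cG'\otimes P)=0\qquad(s\le t-1).
\]
If $t\ge2$, then by Lemma~\ref{lem:truncated}(i) the bundle
$\cC\otimes\cG'$ is filtered by $(t-1)$-products of the same weight as
$\cG$, and the induction hypothesis applies.

If $t=1$, embed $\cC$ in $T^{d-1}\cN_j\otimes\cW_{j-1}$ by
Lemma~\ref{lem:truncated}(ii), and embed each factor $T^{d'}\cW_{j'}$ of
$\cG'$ in $T^{d'}\cN_{j'}$.  This embeds $\cC\otimes\cG'$ in a direct sum
of bundles $\cW_{j-1}\otimes L^{-e}$.  Because $\cG$ has weight at least
$2$, each $e$ is a nonempty sum of integers taken from $m_1,\dots,m_i$.
Thus $e>m_0$, and \eqref{eq:nosections} applies.
\end{proof}

\subsection{The Artin--Schreier cover}

Put $m=m_i$ and $\cV=\cW^\vee$, and let $r\ge1$ be the rank of $\cW$.  The
bundle $\cV$ is a quotient of a direct sum of copies of $L^m$, so $F^*\cV$
is a quotient of a direct sum of copies of $L^{pm}$.  Now $L^{pm}$ is very
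ample, and $\cW\otimes L^{pm}$ is globally generated by
Lemma~\ref{lem:syzygy}.  Consequently:
\[
\begin{array}{ll}
\textup{(P1)} & F^*\cV\otimes\cW\text{ is globally generated};\\[1mm]
\textup{(P2)} & H^0(A,F^*\cV)\to F^*\cV\otimes\cO_A/\mathfrak m_z^2
                \text{ is surjective for every }z\in A(k).
\end{array}
\]

Let $\rho:V=\Spec_A(\Sym\cW)\to A$ be the total space of $\cV$, and put
\[
        \Pi=\Hom(F^*\cW,\cW)\oplus\Hom(F^*\cW,\cO_A).
\]
For $(b,c)\in\Pi$, the $\cO_A$-linear map
\[
        F^*\cW\longrightarrow\Sym\cW,\qquad
        1\otimes w\longmapsto w^p-b(1\otimes w)-c(1\otimes w),
\]
defines a section of $\rho^*F^*\cV$.  Let $Y\subset V$ be its zero scheme
and let $\pi:Y\to A$ be the projection.  In a local frame $x_1,\dots,x_r$
of $\cW$, the equations of $Y$ are
\begin{equation}\label{eq:AS}
        x_u^p=\sum_{v=1}^rb_{uv}x_v+c_u\qquad(1\le u\le r).
\end{equation}
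Their leading forms $x_1^p,\dots,x_r^p$ are a regular sequence.  Hence the
filtration of $\pi_*\cO_Y$ by degree has associated graded algebra
$T(\cW)$.  In particular, $\pi$ is finite and flat of degree $p^r$.

\begin{proposition}\label{prop:smooth}
For general $(b,c)\in\Pi$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is smooth of pure dimension $g$, and $\omega_Y$ is ample;
\item $\pi$ is \'etale over a dense open subset of $A$;
\item the pairs $(y,\lambda)$, where $y\in Y$ and $\lambda$ is a line in
the kernel of $d\pi_y$, form a set of dimension at most $g-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a point $y\in V(k)$ above $z\in A(k)$ and a frame near $z$.  Taking the
values and the differentials at $y$ of the $r$ equations \eqref{eq:AS}
gives an affine-linear map
\[
        \Pi\longrightarrow k^r\oplus\Hom(T_yV,k^r).
\]
This map is surjective.  Indeed, the matrix of derivatives with respect to
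the $x_v$ is $-(b_{uv}(z))$, which is arbitrary by (P1).  Once $b$ is
chosen, (P2) allows us to prescribe the values and the derivatives along
$A$ by choosing $c$.

The matrices of size $r\times(g+r)$ and rank less than $r$ have codimension
$g+1$.  So the pairs $(b,c)$ for which $y\in Y$ and the Jacobian matrix at
$y$ has rank less than $r$ form a subset of codimension $r+g+1$ in $\Pi$.
As $\dim V=g+r$, the general $Y$ is smooth of pure dimension $g$.

Its normal bundle is $\pi^*F^*\cV$, and $\omega_V\cong\rho^*\det\cW$.
Hence $\omega_Y\cong\pi^*(\det\cV)^{p-1}$.  This is ample, because $\pi$ is
finite and $\det\cV\otimes L^{-rm}$ is globally generated.  This proves
(i).

By \eqref{eq:AS}, the kernel of $d\pi_y$ is
$\{\xi\in\cV(z):\xi\circ b(z)=0\}$.  For general $b$ the map $b(z)$ is
invertible at some point $z$, by (P1), and (ii) follows.

Finally, the pairs $(z,[\xi])$ with $0\ne\xi\in\cV(z)$ form a variety of
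dimension $g+r-1$.  By (P1), for each such pair the equation
$\xi\circ b(z)=0$ imposes $r$ independent linear conditions on $b$.  For
general $b$ the solutions therefore have dimension at most $g-1$.  Since
$\pi$ is finite, this gives (iii).
\end{proof}

From now on $(b,c)$ is fixed as in Proposition~\ref{prop:smooth}.

\section{Cohomology of the cover}\label{sec:cohomology}

\subsection{Coherent cohomology}

\begin{proposition}\label{prop:coherent}
For all $P$ and all $s\le i$, the inclusion
$\cO_A\oplus\cW\subseteq\pi_*\cO_Y$ induces an isomorphism
\[
        H^s(A,P)\oplus H^s(A,\cW\otimes P)
        \xrightarrow{\ \sim\ }H^s(Y,\pi^*P).
\]
In particular, $Y$ is connected.
\end{proposition}

\begin{proof}
The cokernel of the inclusion is filtered by the bundles $T^d\cW$ with
$d\ge2$.  By Proposition~\ref{prop:W}(ii), its twist by $P$ has no
cohomology in degrees at most $i$.  Since $\pi$ is finite, the long exact
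sequence and the projection formula give the isomorphism.  Taking $s=0$ and
$P=\cO_A$, and using Proposition~\ref{prop:W}(i), we get
$h^0(Y,\cO_Y)=1$.
\end{proof}

\subsection{\'Etale cohomology}

When $i=1$, the space $H^1(Y,\cO_Y)$ can be larger than $H^1(A,\cO_A)$.  To
see that the Picard variety does not grow, we compute the first Betti
number.  The method is the standard decomposition of an Artin--Schreier
cover by additive characters, as in \cite[Sommes trig.]{SGA}.

\begin{proposition}\label{prop:etale}
For every lisse $\Ql$-sheaf $\cF$ on $A$, the map
$H^s(A,\cF)\to H^s(Y,\pi^*\cF)$ is an isomorphism for $s<g$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scheme of characters.}
In the total space of $F^*\cW$, let $D$ be the closed subscheme defined by
$\xi=1\otimes b(\xi)$.  Writing $\xi=\sum_u\xi_u(1\otimes x_u)$, its local
equations are
\begin{equation}\label{eq:dual}
        \xi_v=\lambda_v^p,\qquad\text{where }
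        \lambda_v=\sum_u\xi_ub_{uv}.
\end{equation}
The Jacobian matrix with respect to the $\xi_u$ is the identity, so the
projection $\eta:D\to A$ is \'etale.  The zero section is therefore open
and closed in $D$.  Let $D^\circ$ be its complement.

We show that $D^\circ$ is affine.  The bundle $F^*\cW$ is a subbundle of
$(L^{-pm})^{\oplus N_i}$.  Since $L^{pm}$ is very ample, the natural map
from the total space of $(L^{-pm})^{\oplus N_i}$ to the affine space
$(H^0(A,L^{pm})^\vee)^{\oplus N_i}$ is proper, and it is injective outside
the zero section.  Its restriction to the closed subscheme $D^\circ$ is
thus proper and quasi-finite, hence finite.  So $D^\circ$ is affine.  It is
smooth of pure dimension $g$, or empty.

\smallskip
\emph{Step 2: a map of sheaves.}
On $D\times_AY$ consider the function $h=b(\xi)=\sum_v\lambda_vx_v$.  By
\eqref{eq:AS} and \eqref{eq:dual},
\[
        h^p=\sum_u\xi_ux_u^p=h+\sum_u\xi_uc_u=h+c(\xi).
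\]
Let $\theta:D'\to D$ be the $\F_p$-torsor $t^p-t=c(\xi)$.  Then $h$ defines
a $D$-morphism $D\times_AY\to D'$.

Fix a nontrivial character $\psi:\F_p\to\Ql^\times$.  Let
$\cL\subset\theta_*\Ql$ be the lisse subsheaf of rank one formed by the
functions $\phi$ with $\phi(t+e)=\psi(e)\phi(t)$ for $e\in\F_p$.  Pullback
of functions gives a map $\cL\to\eta^*\pi_*\Ql$.  As $\eta$ is \'etale, we
obtain by adjunction
\begin{equation}\label{eq:Fourier}
        \eta_!\cL\longrightarrow\pi_*\Ql.
\end{equation}

\smallskip
\emph{Step 3: the map \eqref{eq:Fourier} is an isomorphism.}
It suffices to check this on the stalk at each $z\in A(k)$.  Let $\beta$ be
the $p^{-1}$-linear endomorphism of $k^r$ given by
\[
        \beta(x)_u=\Bigl(\sum_vb_{uv}(z)x_v\Bigr)^{1/p},
\]
and let $G$ be its group of fixed vectors.  By \eqref{eq:AS}, the nonempty
set $Y_z(k)$ is a coset $x^0+G$.  The Fitting decomposition, together with
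the fact that a bijective $p$-linear map has a basis of fixed vectors
\cite[\S14]{MumfordAV}, gives
\[
        k^r=(G\otimes_{\F_p}k)\oplus N,
\]
where $N$ is stable under $\beta$ and $\beta|_N$ is nilpotent.

By \eqref{eq:dual}, the map $\xi\mapsto\lambda=(\lambda_v)$ identifies
$D_z(k)$ with the set of linear forms $\lambda$ on $k^r$ such that
\[
        \lambda(\beta x)^p=\lambda(x)\qquad(x\in k^r).
\]
These are precisely the forms that vanish on $N$ and map $G$ into $\F_p$.
Hence $D_z(k)\cong\Hom(G,\F_p)$.

The stalk of $\eta_!\cL$ at $z$ is $\bigoplus_{\xi\in D_z(k)}\cL_\xi$, and
the stalk of $\pi_*\Ql$ is the space of functions on $x^0+G$.  The map
\eqref{eq:Fourier} sends $\cL_\xi$ onto the line spanned by
$x\mapsto\psi(\lambda(x-x^0))$.  As $\xi$ varies, every character of $G$
occurs exactly once.  Thus the map on stalks is bijective.

\smallskip
\emph{Step 4: conclusion.}
The zero section of $D$ contributes the constant functions.  The projection
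formula now gives
\[
        H^s(Y,\pi^*\cF)\cong
        H^s(A,\cF)\oplus H^s_c(D^\circ,\cL\otimes\eta^*\cF),
\]
where the first summand is included by pullback.  The second summand
vanishes for $s<g$, by Step~1 and \eqref{eq:Artin}.
\end{proof}

\section{Complete intersections and the Albanese morphism}
\label{sec:sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a very ample line bundle $M$ on $Y$ such that
\begin{equation}\label{eq:uniform}
        H^s(Y,M^{-e}\otimes\pi^*P)=0
        \qquad(s<g,\ e\ge1,\ P\in\hA(k)).
\end{equation}
To find it, apply relative Serre vanishing for $Y\times\hA\to\hA$ to the
tensor product of the pullbacks of $\omega_Y$ and of the Poincar\'e bundle.
Base change and Serre duality then give \eqref{eq:uniform} for every
sufficiently high power $M$ of an ample line bundle.

Let $X\subseteq Y$ be the zero scheme of $g-n$ general sections of $M$, and
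put $f=\pi|_X$.  If $n=g$, this means $X=Y$.  By Bertini's theorem, $X$ and
all the intermediate intersections are smooth of the expected dimension.
The bundle $\omega_X\cong(\omega_Y\otimes M^{g-n})|_X$ is ample.

\smallskip
\emph{Proof of \textup{(iii)}.}
Let $\mathcal I$ be the ideal sheaf of $X$ in $Y$.  The Koszul resolution
and \eqref{eq:uniform} give $H^s(Y,\mathcal I\otimes\pi^*P)=0$ for
$s\le n$.  Hence
\begin{equation}\label{eq:restriction}
        H^s(Y,\pi^*P)\xrightarrow{\ \sim\ }H^s(X,f^*P)\qquad(s<n).
\end{equation}
Since $i<n$, part (iii) follows from Propositions~\ref{prop:coherent}
and~\ref{prop:W}(i).  In particular, $X$ is connected.

\smallskip
\emph{Proof of \textup{(iv)}.}
The complement of an ample divisor in a smooth projective variety of
dimension $d$ is smooth and affine.  By \eqref{eq:Artin}, restriction to
the divisor is an isomorphism on cohomology with lisse coefficients in
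degrees less than $d-1$.  Apply this to the successive intersections, and
use Proposition~\ref{prop:etale}.

\smallskip
\emph{Proof of \textup{(ii)}.}
If $f^*P$ is trivial, then $h^0(A,P)=1$ by (iii), so $P$ is trivial.  By
Proposition~\ref{prop:coherent} and \eqref{eq:restriction}, the map
$H^1(A,\cO_A)\to H^1(X,\cO_X)$ is injective.  Therefore the homomorphism
$f^*:\hA\to\Pic^0(X)$ has trivial scheme-theoretic kernel.  Part (iv) gives
\[
        \dim\Pic^0(X)=\tfrac12\dim H^1(X,\Ql)=g.
\]
So $f^*$ is an isomorphism of abelian varieties.  By duality, $f$ induces
an isomorphism from the Albanese variety of $X$ onto $A$.

\smallskip
\emph{Proof of \textup{(i)}.}
The morphism $f$ is finite.  The locus where $\pi$ is not \'etale has
dimension at most $g-1$, so it meets the general $X$ in dimension at most
$n-1$.  Thus $f$ is generically unramified.

Suppose now that $g\ge2n+1$.  The finite morphism $f$ is a closed immersion
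if and only if $X$ contains no subscheme of length $2$ lying in a fibre of
$\pi$.  Such subschemes of $Y$ form a family of dimension at most $g$: the
reduced ones are parametrized by an open subset of $Y\times_AY$, and the
others are covered by Proposition~\ref{prop:smooth}(iii).  Since $M$ is
very ample, containing a given subscheme of length $2$ imposes $2(g-n)$
independent linear conditions on the $g-n$ sections.  As $2(g-n)>g$, the
general $X$ contains none of them.
\end{proof}

\section{Consequences for the Green--Lazarsfeld theorems}
\label{sec:consequences}

We identify $\Pic^0(X)$ with $\hA$ by Theorem~\ref{thm:main}(ii).

\begin{corollary}\label{cor:sets}
Let $A$ be an abelian variety of dimension $g$, and let $1\le i<n\le g$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $Z_1\supseteq Z_2\supseteq\cdots$ be subsets of
$\hA\setminus\{0\}$.  There is a smooth projective $n$-fold $X$ with
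Albanese variety $A$ and
\[
        V^i_m(X)\setminus\{0\}=Z_m\qquad(m\ge1)
\]
if and only if every $Z_m$ is closed in $\hA\setminus\{0\}$ and
$Z_m=\emptyset$ for large $m$.
\item Every closed subset $Z\subseteq\hA$ containing $0$ equals $V^i(X)$
for some such $X$.  For $i=1$ no other subset occurs.
\end{enumerate}
In both parts the Albanese morphism can be chosen finite and generically
unramified, and a closed immersion if $g\ge2n+1$.
\end{corollary}

\begin{proof}
The conditions in (i) are necessary by the semicontinuity theorem.
Conversely, apply Theorem~\ref{thm:main} with $\mu$ equal to the sum of the
indicator functions of the closures of the $Z_m$ in $\hA$.

For (ii), take for $\mu$ the indicator function of $Z$.  When $i=1$, the
origin always lies in $V^1(X)$, because
$h^1(X,\cO_X)\ge\dim\Pic^0(X)=g$.
\end{proof}

\begin{corollary}\label{cor:failures}
Let $A$ be an abelian variety of dimension at least $5$, in any
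characteristic $p>0$.  Each of the following occurs for a smooth surface
$X\subset A$ with ample canonical bundle and Albanese variety $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^1(X,P)\ne0$ and $H^1(X,\omega_X\otimes P)\ne0$ for every
$P\in\Pic^0(X)$.
\item $V^1(X)$ is a smooth curve of genus at least $2$.
\item $V^1(X)=\{0,P_0\}$, where $P_0\in\hA(k)$ is any given point, torsion
or not.
\end{enumerate}
Each also occurs for a smooth finite separable cover of any given abelian
surface.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:sets}(ii) with $i=1$ and $n=2$.  For (i), take
$Z=\hA$ and use Serre duality.  For (ii), take a smooth complete
intersection curve of very ample divisors in $\hA$, translated so as to
pass through $0$.  Its canonical bundle is ample by adjunction.  For (iii),
take $Z=\{0,P_0\}$.
\end{proof}

Part (i) contradicts the analogue of Theorem~\ref{thm:GLS}(b), and part
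(ii) contradicts the analogue of Theorem~\ref{thm:GLS}(a).  In (ii) the set
$V^1(X)$ is proper and $V^0(X)=\{0\}$.  So (a) can fail on a surface for
which (b) holds.

\begin{remark}
For parts (i) and (iii) the bundle $\cE$ can be written down without the
Fourier--Mukai transform.  For (i) take $\cE=L$, so that $\mu$ is the
positive constant $h^0(A,L)$.  For (iii) take $\cE=P_0^{-1}$.  In both
cases $\cW$ is the kernel of the evaluation map
\[
        H^0(A,\cE\otimes L^m)\otimes L^{-m}\longrightarrow\cE
\]
for large $m$, and the cover is given by \eqref{eq:AS} with general $b$ and
$c$.
\end{remark}

\end{document}
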